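\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\TV}{\operatorname{T.V.}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}

\begin{document}
\title[Hypersonic Similarity and the Flow Angle]
{Hypersonic Similarity for Steady Potential Flow with Large Data
via the Total Variation of the Flow Angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kuang, Xiang and Zhang on hypersonic
similarity for two dimensional steady potential flow past a straight wedge with
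large data. The proof rests on one property of the unapproximated equations: if
$1\le\gamma\le2$ and the Mach number is at least $2$, then among all sequences of
shocks and rarefaction waves joining two states, the Riemann solution has the least
total variation of the flow angle. This variation therefore does not increase in the
Glimm scheme, either in the interior or at the wedge. No interaction potential, weights
or classification of interactions are needed. We obtain global entropy solutions with
bounds independent of the slenderness parameter, and their convergence, along
subsequences as in the original proof, to entropy solutions of the hypersonic
small-disturbance equations.
\end{abstract}

\maketitle

\section{Introduction and Main result}

Consider a gas stream of very large Mach number $M_\infty$ meeting a wedge whose slope
has small order $\tau$. The law of hypersonic similarity says that, after a stretching
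of the transversal variable, the flow depends on $M_\infty$ and $\tau$ to leading order
only through the product $a_\infty=\tau M_\infty$. The law goes back to Tsien
\cite{tsien} and Van Dyke \cite{dyke}. For two dimensional steady potential flow with
large data, it is the subject of the main theorem of Kuang, Xiang and Zhang \cite{kxz}.
Our purpose is to prove that theorem in a simpler way.

Fix $a_\infty>0$. Write the physical coordinates, velocity and density as $(x,\tau y)$,
$U_\infty(1+\tau^2u,\tau v)$ and $\rho_\infty\rho$. The equations of the flow become
\begin{equation}\label{eq:sys}
\begin{cases}
\partial_x\big(\rho(1+\tau^2u)\big)+\partial_y(\rho v)=0,\\[2pt]
\partial_xv-\partial_yu=0,\\[2pt]
u+\frac12(v^2+\tau^2u^2)+h(\rho)=0,
\end{cases}
\end{equation}
where, for an adiabatic exponent $\gamma\ge1$,
\[
c(\rho)=\frac{\rho^{(\gamma-1)/2}}{a_\infty},\qquad
h(\rho)=\int_1^\rho\frac{c(s)^2}{s}\,ds .
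\]
Thus $h=(\rho^{\gamma-1}-1)/((\gamma-1)a_\infty^2)$ for $\gamma>1$, and
$h=a_\infty^{-2}\ln\rho$ for $\gamma=1$. The case $\tau=0$ is the system of hypersonic
small-disturbance equations. For a flow moving to the right, the last equation gives
\begin{equation}\label{eq:u}
u=-\frac{v^2+2h(\rho)}{1+\sqrt{1-\tau^2(v^2+2h(\rho))}} .
\end{equation}
Put $U=(\rho,v)$, $W=(\rho(1+\tau^2u),v)$ and $F=(\rho v,-u)$. For a given $b_0<0$, we
study the problem
\begin{equation}\label{eq:ibvp}
\begin{cases}
\partial_xW+\partial_yF=0&\text{in }\Omega=\{x>0,\ y<b_0x\},\\[2pt]
U=U_0=(\rho_0,v_0)&\text{on }\{x=0,\ y<0\},\\[2pt]
v=b_0(1+\tau^2u)&\text{on }\Gamma=\{x>0,\ y=b_0x\}.
\end{cases}
\end{equation}
The \emph{state space} is the set where $\rho>0$ and $1+\tau^2u>\tau c$. On this set
\begin{equation}\label{eq:W1}
\partial_\rho W_1=\frac{(1+\tau^2u)^2-\tau^2c^2}{1+\tau^2u}>0,
\end{equation}
so $W$ is a coordinate and we may write $F=f_\tau(W)$.

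\begin{definition}[Entropy solutions]\label{def:entropy}
A function $U\in BV_{loc}(\overline\Omega)$ with values in a compact subset of the state
space is an entropy solution of \eqref{eq:ibvp} if it solves the equations in the sense
of distributions, its traces satisfy the initial and boundary conditions, and
\[
\partial_x\cE(W)+\partial_y\cQ(W)\le0\qquad\text{in }\mathcal D'(\Omega)
\]
for every $C^2$ pair with $\nabla\cQ=\nabla\cE\,Df_\tau$ and $\nabla^2\cE\ge0$.
\end{definition}

By the Gauss--Green formula, this inequality is equivalent to the integral form with
boundary terms used in \cite{kxz}. We prove the following theorem.

\begin{theorem}[Main theorem]\label{thm:main}
Let $0<\rho_*<\rho^*<\infty$. There is $\delta\in(0,1)$, depending only on $\rho_*$,
$\rho^*$ and $a_\infty$, with the following property. Let $U_0$ have bounded variation,
with $\rho_*\le\rho_0\le\rho^*$, and set
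\[
N=1+|b_0|+\|v_0\|_{L^\infty},\qquad T=N+\TV U_0,\qquad
\gamma_0=1+\frac\delta N,\qquad\varepsilon_0=\frac\delta T .
\]
\begin{itemize}
\item[(i)] For all $\gamma\in[1,\gamma_0]$ and $\tau\in(0,\varepsilon_0)$, problem
\eqref{eq:ibvp} has a global entropy solution $U^{(\tau)}$ such that
\begin{equation}\label{eq:bound}
\sup_{x>0}\Big(\TV\{U^{(\tau)}(x,\cdot);(-\infty,b_0x]\}
+\|U^{(\tau)}(x,\cdot)\|_{L^\infty}\Big)\le\tilde C,
\end{equation}
where $\tilde C$ is independent of $\gamma$ and $\tau$.
\item[(ii)] Fix $\gamma\in[1,\gamma_0]$. Every sequence $\tau_i\to0$ has a subsequence
along which
\[
U^{(\tau_i)}\to U^{(0)}\quad\text{in }L^1(\Omega\cap B_{\bar R}(0))
\quad\text{for every }\bar R>0,
\]
where $U^{(0)}$ is an entropy solution of \eqref{eq:ibvp} with $\tau=0$ that satisfies
\eqref{eq:bound}.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite[Theorem 1.1]{kxz}, the constants $\gamma_0$ and $\varepsilon_0$ are also chosen
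after the data (see Section 4.2 there), and it is assumed in addition that
$(\gamma-1+\tau^2)(\TV U_0+|b_0|)\le C$. We do not need this assumption, and our
$\gamma_0$ does not depend on $\TV U_0$. The dependence of $\varepsilon_0$ on the data
is unavoidable, and $\tau T<\delta$ cannot be weakened to $\tau^2T<\delta$. Indeed, take
$\rho_0\equiv1$, with $v_0=2/\tau$ on $(-1,0)$ and $v_0=0$ elsewhere. Then
$\tau^2T\to0$ as $\tau\to0$, but \eqref{eq:u} is not real on $(-1,0)$.
\end{remark}

\begin{remark}
The limit $\tau\to0$ in \cite[Theorem 1.1]{kxz} is established there along a subsequence,
and (ii) has the same meaning. Uniqueness for the limit problem is proved neither there
nor here. By (ii), the $L^1(\Omega\cap B_{\bar R}(0))$ distance from $U^{(\tau)}$ to the
set of entropy solutions of the limit problem satisfying \eqref{eq:bound} tends to zero
as $\tau\to0$. Hence the whole family converges whenever that set has one element.
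\end{remark}

The difficulty is to bound the total variation when the waves are not small. In
\cite{kxz}, the wave curves are treated as perturbations of those for $\gamma=1$,
$\tau=0$. Eight kinds of interior interaction and four kinds of boundary interaction are
estimated, and the results are combined in a weighted functional with a quadratic part.
We instead undo the stretching and measure each wave by the angle through which it turns
the flow. By rotation invariance, the turning angle of a shock depends only on the
densities on its two sides. It is subadditive, and it does not decrease when the two
states are shifted equally in the Prandtl--Meyer variable towards higher density
(Lemma \ref{lem:S}). These two facts imply that the Riemann solution minimizes the total
turning (Lemma \ref{lem:chain}). Since the wedge prescribes the flow angle, reflections
need no separate estimate.

The use of a nonincreasing wave strength in Glimm's scheme \cite{glimm} for large data
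is due to Nishida \cite{nishida}, for isothermal gas dynamics. It was extended by
Bakhvalov \cite{bakhvalov} and DiPerna \cite{diperna}, and by Smoller and Temple
\cite{st}, who work with the variation of $\ln\rho$. Our argument follows this pattern,
with the flow angle in the place of $\ln\rho$. The systems treated in \cite{diperna}
include the conservation laws of mass and velocity, that is, \eqref{eq:sys} with
$\tau=0$, so we claim no novelty for large data existence in the limit system. For the
isentropic Euler equations with $\gamma>1$, there are obstructions to such monotone
quantities \cite{cj}; the perturbative method of Nishida and Smoller \cite{ns} and Temple
\cite{temple} is used there, and it is the method adapted in \cite{kxz}. Rates of
convergence for hypersonic similarity were later obtained in \cite{kxz2} for small data,
and in \cite{ckxz} for large data as $(\gamma,\tau)\to(1,0)$, the latter building on
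\cite{kxz}. We also use the classical description of steady waves \cite{cf}, Lax's
computation of entropy production \cite{lax}, Glimm's sampling argument, and a lower
bound on the Riemann invariants like the one in \cite[Proposition 2.1]{kxz}. All of these
are proved below in the form needed.

Section 2 describes the elementary waves and solves the Riemann problems. Section 3
contains the interaction estimate. In Section 4 we run the Glimm scheme and prove
Theorem \ref{thm:main}. Throughout, $1\le\gamma\le2$, and $\tau>0$ unless stated otherwise.

\section{Riemann problems for the initial-boundary value problem \eqref{eq:ibvp}}

\subsection{Riemann invariants and shock curves}
Put $Y=\tau y$ and
\[
\mathbf q=\big(\tau^{-1}(1+\tau^2u),\,v\big)=q(\cos\theta,\sin\theta).
\]
In the $(x,Y)$-plane, \eqref{eq:sys} and the boundary condition read
\[
\operatorname{div}(\rho\mathbf q)=0,\qquad\operatorname{curl}\mathbf q=0,\qquad
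q^2=\tau^{-2}-2h(\rho),\qquad\theta|_\Gamma=\theta_w:=\arctan(\tau b_0).
\]
Directions will be measured in this plane. The Mach number $M=q/c$ decreases with $\rho$.
\emph{We consider only the interval of densities on which $M\ge2$.} Let
$\mu=\arcsin(1/M)\le\pi/6$ and $m=\rho q$. Define the increasing function $p(\rho)$, the
negative of the Prandtl--Meyer function, by $dp=\sin\mu\cos\mu\,d\ln\rho$. Since
$q\,dq=-c^2\,d\ln\rho$,
\begin{equation}\label{eq:dp}
-d\ln q=M^{-2}\,d\ln\rho=\tan\mu\,dp,\qquad d\ln m=\cot\mu\,dp .
\end{equation}
We label states by $(p,\theta)$. The \emph{front} state of a $1$-wave is the state below
it, and that of a $2$-wave is the state above it. The other state is the \emph{back}
state, and its quantities carry a prime. The $2$-waves are the images of the $1$-waves
under $(Y,\theta)\mapsto(-Y,-\theta)$, so it suffices to describe the $1$-waves.

\emph{Rarefaction waves.} For a centered wave in which each state lies on the ray of
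direction $\theta-\mu$, the equations reduce to
\[
\cos\mu\,dq-q\sin\mu\,d\theta=0,\qquad\sin\mu\,dm+m\cos\mu\,d\theta=0.
\]
By \eqref{eq:dp}, both say that $\theta+p$ is constant. As $p$ decreases, $\theta-\mu$
then increases. So for $p'<p$ such a wave joins the front state $(p,\theta)$ to the back
state $(p',\theta+p-p')$.

\emph{Shocks.} For $\rho<\rho'$, write $[h]=h(\rho')-h(\rho)$ and define $j>0$ by
\begin{equation}\label{eq:j}
j^2=\frac{q^2-q'^2}{\rho^{-2}-\rho'^{-2}}=\frac{2[h]}{\rho^{-2}-\rho'^{-2}}
=\frac{\int_\rho^{\rho'}(s\,c(s))^2s^{-3}\,ds}{\int_\rho^{\rho'}s^{-3}\,ds}.
\end{equation}
Since $s\,c(s)$ is increasing, $j$ increases with $\rho'$ and $\rho c<j<\rho'c'$. Put
$n=j/\rho$ and $n'=j/\rho'$. Then $q^2-n^2=q'^2-n'^2$, and this number is positive because
$n'<c'<q'$. Call its square root $t$, and define $\beta,\beta'\in(0,\pi/2)$ and $S$ by
\[
q(\cos\beta,\sin\beta)=(t,n),\qquad q'(\cos\beta',\sin\beta')=(t,n'),\qquad
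S(p,p')=\beta-\beta'>0 .
\]
The states $(p,\theta)$ and $(p',\theta')=(p',\theta-S)$ have the same tangential velocity
$t$ and the same normal mass flux $j$ relative to the line of direction
$\theta-\beta=\theta'-\beta'$. These are the Rankine--Hugoniot conditions. Moreover,
\begin{equation}\label{eq:lax}
\beta>\mu,\qquad\beta'<\mu',\qquad\beta=\arcsin(j/m)\text{ increases with }p'.
\end{equation}
The first two inequalities are Lax's conditions for a $1$-shock. As $p'-p\to0$, both
$\beta$ and $\beta'$ tend to $\mu$. We extend $S$ continuously by $S(p,p')=0$ for $p'\le p$.

In summary, let $\Phi(p,p')=S(p,p')$ for $p'\ge p$ and $\Phi(p,p')=p'-p$ for $p'\le p$.
The elementary waves are given by
\begin{equation}\label{eq:waves}
\theta'=\theta-\Phi(p,p')\quad\text{($1$-waves)},\qquad
\theta'=\theta+\Phi(p,p')\quad\text{($2$-waves)}.
\end{equation}
The \emph{strength} of a wave is $|\theta'-\theta|$. In both families, as we move upward,
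$\theta$ decreases across a shock and increases across a rarefaction wave.

\begin{lemma}\label{lem:S}
For $p<p'$, the function $S$ is strictly decreasing in $p$ and strictly increasing in
$p'$. Whenever the arguments lie in the range $M\ge2$, the following hold.
\begin{itemize}
\item[(i)] $S(p_1,p_3)\le S(p_1,p_2)+S(p_2,p_3)$ and $S(p_1,p_2)\le|p_2-p_1|$.
\item[(ii)] $S(p,p')\le S(p+r,p'+r)$ for $r\ge0$.
\item[(iii)] $S(p,p')^2\ge\dfrac{[h]}{q^2}\,\dfrac{\rho'-\rho}{\rho'+\rho}$ for $p<p'$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p<p'$. Differentiate $q\cos\beta=q'\cos\beta'$ and $m\sin\beta=m'\sin\beta'$
logarithmically. By \eqref{eq:dp},
\begin{align*}
\tan\beta\,d\beta-\tan\beta'\,d\beta'&=\tan\mu'\,dp'-\tan\mu\,dp,\\
\cot\beta\,d\beta-\cot\beta'\,d\beta'&=\cot\mu'\,dp'-\cot\mu\,dp.
\end{align*}
Adding $\tan\beta\tan\beta'$ times the second identity to the first gives
\begin{equation}\label{eq:dS}
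dS=g(\mu')\,dp'-g(\mu)\,dp,\qquad
g(\alpha)=\frac{\tan\alpha+\tan\beta\tan\beta'\cot\alpha}{\tan\beta+\tan\beta'}>0 .
\end{equation}
This proves the monotonicity.

(i) By \eqref{eq:j},
\[
\sin^2\beta'=\frac{j^2}{m'^2}=m^2\,\frac{q'^{-2}-q^{-2}}{\rho'^2-\rho^2}.
\]
The function $q^{-2}$ is concave in $\rho^2$, because
\[
\frac{d(q^{-2})}{d(\rho^2)}=\frac{c^2}{\rho^2q^4},\qquad
\frac{d}{d\ln\rho}\ln\frac{c^2}{\rho^2q^4}=\gamma-3+\frac4{M^2}\le0 .
\]
Hence $\beta'$ is nonincreasing in $p'$. Together with \eqref{eq:lax}, this shows that
$\xi=\tan\mu/\tan\beta$ and $\zeta=\tan\beta'/\tan\mu$ lie in $(0,1]$ and are
nonincreasing in $p'$. Now
\[
-\partial_pS=g(\mu)=\frac{\xi+\zeta}{1+\xi\zeta},
\]
and on $[0,1]^2$ the last expression is at most $1$ and nondecreasing in each variable.
So $-\partial_pS$ is at most $1$ and is nonincreasing in $p'$. The second inequality of
(i) follows. For $p_1<p_2<p_3$ we also get
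\[
S(p_1,p_3)-S(p_2,p_3)=-\int_{p_1}^{p_2}\partial_pS(p,p_3)\,dp
\le-\int_{p_1}^{p_2}\partial_pS(p,p_2)\,dp=S(p_1,p_2).
\]
For any other ordering, the first inequality of (i) follows from monotonicity.

(ii) By \eqref{eq:dS}, it suffices to show that $g(\mu')\ge g(\mu)$. Since $\mu'>\mu$,
this is equivalent to $\cot\beta\cot\beta'\ge\cot\mu\cot\mu'$. From $\rho n=\rho'n'$ and
\eqref{eq:j} we have
\[
t^2+nn'=\frac{\rho q^2+\rho'q'^2}{\rho+\rho'}\ge\frac{2\sqrt{\rho\rho'}\,qq'}{\rho+\rho'},
\qquad nn'=\frac{2\rho\rho'[h]}{\rho'^2-\rho^2}.
\]
With $z=\frac12\ln(\rho'/\rho)$, and because $\gamma-1\le1$,
\[
[h]=cc'\int_{-z}^{z}\cosh((\gamma-1)s)\,ds\le2cc'\sinh z
=cc'\,\frac{\rho'-\rho}{\sqrt{\rho\rho'}} .
\]
Therefore
\[
1+\cot\beta\cot\beta'=\frac{t^2+nn'}{nn'}
\ge\frac{qq'(\rho'-\rho)}{\sqrt{\rho\rho'}\,[h]}\ge MM'
\ge MM'\cos(\mu'-\mu)=1+\cot\mu\cot\mu' .
\]

(iii) We have $S\ge\sin S=(n-n')\cos\beta'/q$. Here $\cos^2\beta'\ge\frac12$ by
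\eqref{eq:lax}, and $(n-n')^2=2[h](\rho'-\rho)/(\rho'+\rho)$ by \eqref{eq:j}.
\end{proof}

\subsection{Riemann solutions}
The Riemann solution with $U_L$ below and $U_R$ above consists of a $1$-wave and a
$2$-wave with a common back state $U_M$. By \eqref{eq:waves}, this state is determined by
\begin{equation}\label{eq:RP}
\theta_M=\theta_L-\Phi(p_L,p_M)=\theta_R+\Phi(p_R,p_M).
\end{equation}
At the wedge, the Riemann solution is a single $1$-wave with
\begin{equation}\label{eq:BRP}
\theta_M=\theta_w=\theta_L-\Phi(p_L,p_M).
\end{equation}
By \eqref{eq:lax}, the $1$-wave lies below the ray of direction $\theta_M$ and the $2$-wave
lies above it. Each ray in these waves makes an angle at most $\mu$ with the velocity of
one of the states. So the waves form a self-similar solution for $x>0$ as soon as
$|\theta|+\mu<\pi/2$ for all their states. This will be checked in Section 4.

\begin{proposition}\label{prop:RP}
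Let $p_-<p^*<p_+$ and $V>0$ satisfy $S(p^*,p_+)\ge2V$, and let
\[
\cK=\{(p,\theta):\ p_-+|\theta-\theta_w|\le p\le p_+\}.
\]
Suppose that each of $U_L$ and $U_R$ satisfies
\begin{equation}\label{eq:good}
(p,\theta)\in\cK,\qquad|\theta-\theta_w|\le V,\qquad S(p^*,p)\le V .
\end{equation}
Then \eqref{eq:RP} and \eqref{eq:BRP} are uniquely solvable, and all states of the
resulting waves lie in $\cK$. The total strength is at most
$\max\{|\theta_R-\theta_L|,|p_R-p_L|\}$ for \eqref{eq:RP}, and equals
$|\theta_L-\theta_w|$ for \eqref{eq:BRP}.
\end{proposition}

\begin{proof}
The function $G(p)=\Phi(p_L,p)+\Phi(p_R,p)$ is continuous and strictly increasing. By
\eqref{eq:good} and Lemma \ref{lem:S}(i),
\[
G(p_-)\le-|\theta_L-\theta_w|-|\theta_R-\theta_w|\le\theta_L-\theta_R
\le2V\le2\big(S(p^*,p_+)-V\big)\le G(p_+).
\]
So $G(p_M)=\theta_L-\theta_R$ has a unique root, which lies in $[p_-,p_+]$. Since
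$\Phi(p,p')\le p'-p$,
\[
p_M+\theta_M\ge p_L+\theta_L\ge p_-+\theta_w,\qquad
p_M-\theta_M\ge p_R-\theta_R\ge p_--\theta_w .
\]
Thus $U_M\in\cK$. The states of a rarefaction wave fill a segment in the
$(p,\theta)$-plane, and $\cK$ is convex, so they also lie in $\cK$.

If the two waves are both shocks or both rarefaction waves, then $\theta$ is monotone
across them, and the total strength is $|\theta_R-\theta_L|$. Otherwise $p$ is monotone
across them, and the total strength is at most $|p_R-p_L|$ by Lemma \ref{lem:S}(i).
Finally, \eqref{eq:BRP} is \eqref{eq:RP} with $U_R=(p_L,2\theta_w-\theta_L)$ and with the
$2$-wave discarded.
\end{proof}

\section{The interaction estimate}

A \emph{chain} from $U_L$ to $U_R$ is a finite list of states, ordered from below to
above, in which consecutive states are joined by an elementary wave. The families may
occur in any order. Let $\Sigma$ be the total strength of the shocks of the chain, and
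$\Pi$ that of its rarefaction waves. Then $\Sigma+\Pi$ is the total variation of $\theta$
along the chain, and
\begin{equation}\label{eq:net}
\Pi-\Sigma=\theta_R-\theta_L .
\end{equation}
Applying Lemma \ref{lem:S}(i) wave by wave, we also find
\begin{equation}\label{eq:upper}
S(p_L,p_R)\le\Sigma+\Pi .
\end{equation}

\begin{lemma}\label{lem:chain}
The total strength of the Riemann solution \eqref{eq:RP} is at most the total strength of
any chain from $U_L$ to $U_R$.
\end{lemma}

\begin{proof}
We first show, by induction on the number of waves, that every chain satisfies
\begin{equation}\label{eq:claim}
S(p_L,p)\le\Sigma\qquad\text{whenever }p_L<p\le p_R-\Pi .
\end{equation}
For a chain without waves there is no such $p$. Suppose that \eqref{eq:claim} holds, and
append a wave leading from $p_R$ to $\hat p$. If it is a rarefaction wave, or a shock with
$\hat p<p_R$, then $p_R-\Pi$ does not increase, and \eqref{eq:claim} persists. Suppose it
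is a shock with $\hat p>p_R$, so that its strength is $S(p_R,\hat p)$. Put
$\bar p=\max\{p_L,p_R-\Pi\}$. Only the values $\bar p<p\le\hat p-\Pi$ remain to be checked.
For these, $p_R\le\bar p+\Pi<p+\Pi\le\hat p$, and Lemma \ref{lem:S} gives
\[
S(p_L,p)\le S(p_L,\bar p)+S(\bar p,p)\le\Sigma+S(\bar p+\Pi,p+\Pi)\le\Sigma+S(p_R,\hat p).
\]
This proves \eqref{eq:claim}. By reflection, it also holds with $L$ and $R$ exchanged.

Let $\Sigma'$ and $\Pi'$ be the corresponding totals for the Riemann solution. If one of
them is zero, then $\Sigma'+\Pi'=|\theta_R-\theta_L|\le\Sigma+\Pi$. Otherwise we may assume,
after a reflection, that the solution is a $1$-shock followed by a $2$-rarefaction wave.
Then $p_L<p_M=p_R-\Pi'$ and $\Sigma'=S(p_L,p_M)$. If $\Pi\le\Pi'$, then \eqref{eq:claim}
with $p=p_M$ gives $\Sigma'\le\Sigma$. So at least one of the numbers $\Pi-\Pi'$ and
$\Sigma-\Sigma'$ is nonnegative. They are equal by \eqref{eq:net}, and the lemma follows.
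\end{proof}

\section{Global entropy solutions and the limit $\tau\to0$}

From now on, $U_0$, $\gamma$ and $\tau$ are as in Theorem \ref{thm:main}, so that
$(\gamma-1)N\le\delta$ and $\tau T<\delta$. We take $U_0$ left continuous, and write
$\theta_0$ for its flow angle. Constants $C$ depend only on $\rho_*$, $\rho^*$ and
$a_\infty$. Constants $\tilde C$ may depend on $T$ as well.

\subsection{The Glimm scheme and its bounds}
We first fix the region in which the scheme will stay. Write $p^*=p(\rho^*)$ and
$p_\pm=p(\rho_\pm)$.

\begin{lemma}\label{lem:const}
If $\delta$ is small enough, there are $V>0$ and numbers $0<\rho_-<\rho_*$,
$\rho_+>\rho^*$, $\bar v>0$, the last three independent of $\tau$, such that
$\rho_-^{-1}+\rho_++\bar v\le\tilde C$ and the following hold.
\begin{itemize}
\item[(a)] On $[\rho_-,\rho_+]$ we have $M\ge2$, $\frac12\le\tau q\le2$ and
$|\theta_w|+V+\mu\le\min\{\tilde C\tau,\frac\pi4\}$.
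\item[(b)] $S(p^*,p_+)\ge2V$, the values of $U_0$ lie in $\cK$, and
\[
\TV\theta_0+\TV p(\rho_0)+\|\theta_0-\theta_w\|_{L^\infty}\le V .
\]
\item[(c)] The rectangle $\cR=[\frac34\rho_-,\frac54\rho_+]\times[-\bar v,\bar v]$ lies in
the image of the state space under $W$. It contains the image of every state with
$\rho_-\le\rho\le\rho_+$ and $|\theta-\theta_w|\le V$. On $\cR$, the change of variables
between $W$ and $U$ is bi-Lipschitz with constant $\tilde C$, and $f_\tau\to f_0$ in
$C^1(\cR)$ as $\tau\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
We will choose $K\ge1$ large and then $\delta$ so that $K\delta$ is small. The constants
$C$ in this proof do not depend on $K$. Define $\rho_\pm$ by
\[
\rho_-=\rho_*e^{-KN},\qquad h(\rho_+)=h(2\rho^*)+K^2T^2 .
\]
We have $h(\rho)\ge a_\infty^{-2}\ln\rho$, $h(2\rho)=2^{\gamma-1}h(\rho)+h(2)$ and
$c^2=a_\infty^{-2}+(\gamma-1)h$. Hence $\ln\rho_+\le CK^2T^2$ and
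\begin{equation}\label{eq:hc}
|h|+c^2\le CK^2T^2\qquad\text{on }[\rho_-/2,2\rho_+].
\end{equation}
For small $K\delta$, this gives $\frac12\le\tau q\le2$, $M\ge2$ and $\mu\le CK\tau T$ on
that interval.

On $[\rho_*,\rho^*]\times[-N,N]$, the first derivatives of $\theta=\arcsin(v/q(\rho))$ and
of $p(\rho)$ are bounded by $C\tau$. So there is $C_0$, independent of $K$, such that
$\|\theta_0-\theta_w\|_{L^\infty}\le C_0\tau N$ and the last inequality of (b) holds with
$V=C_0\tau T$. Part (a) follows for small $K\delta$.

On $[\rho_-,\rho_*]$ we have $c\ge c(\rho_*)e^{-K\delta/2}\ge1/C$ and
$dp/d\ln\rho\ge\tau c/4$. Using also Lemma \ref{lem:S}(iii), we obtain
\[
p(\rho_*)-p_-\ge\tau KN/C,\qquad S(p^*,p_+)\ge\tau KT/4 .
\]
Fix $K$ so large that these two numbers are at least $C_0\tau N$ and $2V$, respectively.
This proves (b).

Put $\bar v=2(1+C_0)T$. The states named in (c) have $|v|\le q|\theta|\le\bar v$. By
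\eqref{eq:u} and \eqref{eq:hc}, for small $K\delta$ we have $\tau^2|u|\le\frac14$ and
$\tau c\le\frac12$ on $D=[\rho_-/2,2\rho_+]\times[-\bar v,\bar v]$. Hence $D$ lies in the
state space. On $D$ we have $\frac34\rho\le W_1\le\frac54\rho$, and
$\partial_\rho W_1\ge\frac14$ by \eqref{eq:W1}. Since $W_2=v$, the inclusions and the
Lipschitz bounds in (c) follow. The last assertion holds because \eqref{eq:u} is smooth in
$(\rho,v,\tau^2)$ up to $\tau=0$.
\end{proof}

Consider an elementary wave whose states satisfy \eqref{eq:good}. Its \emph{wave curve} is
the arc \eqref{eq:waves} from the front state to the back state. Both $\rho$ and $\theta$
are monotone along this arc. By Lemma \ref{lem:S}(i) and (iii),
$|\rho'-\rho|\le\tilde C\tau^{-1}|\theta'-\theta|$. Also $v=q\sin\theta$, with $q\le2/\tau$
and $|dq/d\rho|\le\tilde C$. Thus, in either the $U$-plane or the $W$-plane,
\begin{equation}\label{eq:length}
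\text{length of the wave curve}\le\tilde C\tau^{-1}\times\text{strength}.
\end{equation}

We set up the scheme in the coordinates $(x,\eta)$, where $\eta=y-b_0x\le0$. By Lemma
\ref{lem:const}(a), there is $\Lambda\le\tilde C$ such that $|d\eta/dx|<\Lambda$ on all rays
of such waves. Given $\Delta\in(0,1)$, let $\ell=2\Lambda\Delta$ and take the cells
$I_i=(-(i+1)\ell,-i\ell)$, $i\ge0$. Let $\omega=(\omega_k)_{k\ge1}$ be a sequence in
$(0,1)$. The approximate solution $U_\Delta$, taken left continuous in $\eta$, is defined
as follows.
\begin{itemize}
\item At $x=0$, give $I_i$ the value of $U_0$ at its midpoint if $i\le\Delta^{-2}$. Repeat
the last of these values in all lower cells.
\item At $x=k\Delta$ with $k\ge1$, give $I_i$ the value
$U_\Delta(k\Delta-,-(i+\omega_k)\ell)$.
\item In the strip $k\Delta<x<(k+1)\Delta$, use the Riemann solution \eqref{eq:BRP} at
$\eta=0$ and the Riemann solutions \eqref{eq:RP} at the other nodes.
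\end{itemize}
Each strip contains finitely many waves. Let $L_k$ be their total strength in the $k$-th
strip.

\begin{proposition}\label{prop:glimm}
For every $\omega$, the function $U_\Delta$ is defined for all $x>0$, its values satisfy
\eqref{eq:good}, and $V\ge L_0\ge L_1\ge\cdots$. Moreover,
\begin{equation}\label{eq:BV}
\begin{gathered}
\TV U_\Delta(x,\cdot)+\|U_\Delta(x,\cdot)\|_{L^\infty}\le\tilde C,\\
\int_{-\infty}^0|U_\Delta(x_1,\eta)-U_\Delta(x_2,\eta)|\,d\eta
\le\tilde C(|x_1-x_2|+\Delta).
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
We argue by induction on $k$. Suppose that the cell values at $x=k\Delta$ satisfy
\eqref{eq:good}. This is true for $k=0$ by Lemma \ref{lem:const}(b). Proposition
\ref{prop:RP} then provides the new waves, with states in $\cK$. They form a chain that
starts at a value of $U_0$ and ends at a state with $\theta=\theta_w$.

If $k=0$, then $L_0\le V$ by Proposition \ref{prop:RP} and Lemma \ref{lem:const}(b). If
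$k\ge1$, the sampling points cut the chain of the previous strip into pieces, possibly
dividing some rarefaction waves. A piece between consecutive sampling points is at least
as strong as the Riemann solution that replaces it, by Lemma \ref{lem:chain}. The piece
from the top sampled state $U_L$ to the wedge has strength at least
$|\theta_L-\theta_w|$, which is the strength of its replacement. Hence
$L_k\le L_{k-1}\le V$.

It follows that every state of the new chain has $|\theta-\theta_w|\le V$. Since the chain
starts with $p\le p^*$, \eqref{eq:upper} shows that every state also has $S(p^*,p)\le V$.
Thus \eqref{eq:good} holds for all these states. By Lemma \ref{lem:const}(a) and the choice
of $\ell$, the waves point towards increasing $x$ and do not meet within the strip. So they
define an exact solution there, and the next cell values satisfy \eqref{eq:good}.

The first bound in \eqref{eq:BV} follows from \eqref{eq:length} and $V\le\tilde C\tau$. The
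second follows from the first: waves move with speed less than $\Lambda$, and each sampling
changes $U_\Delta$ by at most $\ell\,\TV U_\Delta$ in $L^1$.
\end{proof}

\subsection{The entropy inequality and the proof of the main theorem}
The entropy pairs depend on $\tau$. To treat fixed $\tau$ and the limit $\tau\to0$
together, we allow an error in the relation between $\cE$ and $\cQ$. Write
$W_\Delta=W(U_\Delta)$.

\begin{lemma}\label{lem:entropy}
Let $\cE,\cQ\in C^1(\cR)$ with $\cE$ convex, and put
$\kappa=\max_{\cR}|\nabla\cQ-\nabla\cE\,Df_\tau|$. Inside each strip, the positive part of
the measure $\partial_x\cE(W_\Delta)+\partial_y\cQ(W_\Delta)$ has mass at most
$\tilde C\kappa$ per unit length in $x$.
\end{lemma}

\begin{proof}
By \eqref{eq:length} and $L_k\le\tilde C\tau$, it suffices to bound the contribution of each
wave by $\kappa$ times the length of its wave curve. In a rarefaction wave, the measure is
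$(\nabla\cQ-\nabla\cE\,Df_\tau)\,\partial_yW_\Delta$, and the bound is immediate.

For a $1$-shock, fix the front state $W_f$ and let the back state $W$ move along the wave
curve. Write $[\,\cdot\,]$ for the back value minus the front value, and $\sigma$ for the
slope of the shock in the $(x,y)$-plane. The contribution is $[\cQ]-\sigma[\cE]$.
Differentiating $\sigma[W]=[f_\tau]$, we find
\[
d\big([\cQ]-\sigma[\cE]\big)=(\nabla\cQ-\nabla\cE\,Df_\tau)\,dW
+\big(\cE(W_f)-\cE(W)-\nabla\cE(W)(W_f-W)\big)\,d\sigma .
\]
The coefficient of $d\sigma$ is nonnegative, because $\cE$ is convex on the rectangle $\cR$.
By \eqref{eq:lax}, $\sigma=\tau^{-1}\tan(\theta_f-\beta)$ decreases along the curve.
Integration gives the bound. For a $2$-shock, the contribution is $-([\cQ]-\sigma[\cE])$ and
$\sigma$ increases, so the same bound holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1. Choice of $\omega$.} Fix $\gamma$ and $\tau$. For $\cE\in C^1(\cR)$ and
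$\phi\in C_c^1(\R^2)$, the sampling error is
\[
J_\Delta(\cE,\phi)=\sum_{k\ge1}\int_{-\infty}^0
\big(\cE(W_\Delta(k\Delta+,\eta))-\cE(W_\Delta(k\Delta-,\eta))\big)\,\phi\,d\eta .
\]
Only $O(\Delta^{-1})$ terms are nonzero. By \eqref{eq:BV}, each is at most
$\tilde C\Delta\|\nabla\cE\|_{L^\infty}\|\phi\|_{L^\infty}$ in absolute value. Let the
$\omega_k$ be independent and uniformly distributed. Replacing $\phi$ on each cell by its
midpoint value changes each term by $O(\Delta^2)$. The modified $k$-th term depends only on
$\omega_1,\dots,\omega_k$ and has mean zero in $\omega_k$. So the modified terms are
orthogonal, and $\mathbb E J_\Delta^2=O(\Delta)$. Along $\Delta=2^{-i}$ these expectations
are summable, and hence $J_\Delta\to0$ almost surely. By separability and the bound on the
terms, we can fix one $\omega$ for which $J_\Delta\to0$ for all $\cE$ and $\phi$.

\emph{Step 2. Existence.} Apply Helly's theorem at each rational $x$ and use
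\eqref{eq:BV}. Along a subsequence, $U_\Delta(x,\cdot)$ converges in $L^1_{loc}$ for every
$x\ge0$. The limit $U^{(\tau)}$ satisfies \eqref{eq:BV} with $\Delta=0$ and equals $U_0$ at
$x=0$. In particular, it lies in $BV_{loc}(\overline\Omega)$, satisfies \eqref{eq:bound},
and has initial trace $U_0$. Its image $W=W(U^{(\tau)})$ takes values in $\cR$.

Integrate by parts in each strip and let $\Delta\to0$. For $\cE$, $\cQ$, $\kappa$ as in
Lemma \ref{lem:entropy}, that lemma and Step 1 give
\begin{equation}\label{eq:E}
\iint_\Omega\big(\cE(W)\phi_x+\cQ(W)\phi_y\big)\,dx\,dy
\ge-\tilde C\kappa\int_0^\infty\sup_y\phi\,dx
\quad\text{for }0\le\phi\in C_c^1(\Omega).
\end{equation}
The mass flux $F_1-b_0W_1$ of $U_\Delta$ vanishes on $\Gamma$, so in the same way
\begin{equation}\label{eq:mass}
\iint_\Omega(W_1\phi_x+F_1\phi_y)\,dx\,dy=0\qquad\text{for }\phi\in C_c^1(\{x>0\}).
\end{equation}
The pairs $\pm(W_1,F_1)$ and $\pm(W_2,F_2)$, and all convex entropy pairs, have $\kappa=0$.
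So \eqref{eq:E} yields the equations and the entropy inequalities. By \eqref{eq:mass} and
the Gauss--Green formula, the trace of $F_1-b_0W_1=\rho(v-b_0(1+\tau^2u))$ vanishes on
$\Gamma$. Since $\rho\ge\rho_-$, this is the boundary condition. Part (i) is proved.

\emph{Step 3. The limit $\tau\to0$.} The bounds of Step 2 do not depend on $\tau$. So any
sequence $\tau_i\to0$ has a subsequence along which $U^{(\tau_i)}(x,\cdot)$ converges in
$L^1_{loc}$ for every $x\ge0$. The limit $U^{(0)}$ has the same bounds and the same initial
trace. By dominated convergence, the convergence also holds in
$L^1(\Omega\cap B_{\bar R}(0))$ for every $\bar R$.

Let $(\cE,\cQ)$ be a convex entropy pair of the system with $\tau=0$, the linear pairs
included. For this pair and the flux $f_\tau$, Lemma \ref{lem:const}(c) gives
\[
\kappa\le\max_{\cR}|\nabla\cE|\;\max_{\cR}|Df_0-Df_\tau|\to0\qquad\text{as }\tau\to0 .
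\]
Passing to the limit in \eqref{eq:E}, we obtain the equations and all entropy inequalities
for $U^{(0)}$. Passing to the limit in \eqref{eq:mass}, we obtain $v=b_0$ on $\Gamma$, as in
Step 2. This proves part (ii).
\end{proof}

\end{document}
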